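\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Qs}{Q^\star}
\newcommand{\Vs}{V^\star}
\newcommand{\Sum}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}

\title{Offline reinforcement learning with only linear realizability:\\ Algorithms and computational limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computational cost of offline reinforcement learning when the optimal $Q$-function is linear in $d$ known features and the data satisfy pushforward coverage with coefficient $C$. Xie and Jiang showed that polynomially many samples suffice in this setting, using a tournament that takes exponential time. We show that polynomial time is impossible if noisy $k$-XOR (sparse LPN) is hard. We also find the exponent of the problem in the statistical query (SQ) model. For every fixed discount factor, $d^{O(\log C)}$ samples and time suffice, while every SQ algorithm needs either $\exp(d^{\Omega(1)})$ queries or tolerance $d^{-\Omega(\log C)}$. The SQ complexity remains superpolynomial with two actions, when the horizon and $C$ are polynomial in $d$. Our algorithm is fitted $Q$-iteration with a calibration step in place of least squares. For effective horizon $H$, the exponent in its running time is $O(\sqrt H\log(2CH))$.
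\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In offline reinforcement learning, a learner must find a good policy from a fixed set of logged transitions. When the state space is large, guarantees rest on two kinds of assumption: the data should cover the states that a policy can reach, and the function class should be expressive enough. The most basic expressivity condition is \emph{realizability}, which asks that the class contain the optimal $Q$-function. The classical analysis of fitted $Q$-iteration needs much more, namely that the class be nearly closed under the Bellman operator~\cite{MS08,CJ19}.

Xie and Jiang~\cite{XJ21} showed that realizability alone is statistically sufficient under a strong form of coverage. Their algorithm, the batch value-function tournament (BVFT), compares all pairs of functions in the class, and they identify its computational inefficiency as a limitation. For a $d$-dimensional linear class it takes time exponential in $d$. To our knowledge it has remained open whether any polynomial-time algorithm attains the same guarantee, even for linear classes. This paper addresses that question.

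To define the model, consider a Markov decision process (MDP) with a finite state space, $A$ actions, transition kernel $P$, random rewards in $[-1,1]$, discount factor $\gamma\in(0,1)$ and initial distribution $\nu_0$. Let $H=1/(1-\gamma)$. The Bellman operator is
\[
(\cT Q)(s,a)=\E\bigl[r+\gamma\max_{a'}Q(s',a')\,\big|\,s,a\bigr].
\]
Its unique fixed point is $\Qs$, and $\Vs(s)=\max_a\Qs(s,a)$. Write $J(\pi)$ for the expected discounted return of a policy $\pi$ from $\nu_0$, and $J^\star$ for its maximum. We call $\pi$ \emph{$\eps$-optimal} if $J(\pi)\ge J^\star-\eps$.

The learner receives i.i.d.\ transitions $(s,a,r,s')$ with $(s,a)\sim\mu$. It can evaluate a feature map $\phi(s,a)\in\R^d$ with $\|\phi\|_2\le1$. We make two assumptions throughout.

\begin{assumption}[Linear realizability]\label{asm:real}
There is $\theta^\star$ with $\|\theta^\star\|_2\le B$ and $\Qs(s,a)=\langle\phi(s,a),\theta^\star\rangle$ for all $(s,a)$. We take $B\geq 1$.
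\end{assumption}

\begin{assumption}[Pushforward coverage~\cite{Mun03,XJ21}]\label{asm:cov}
For all $s,a,s'$,
\[
\mu(a\mid s)\ge 1/C_{\mathcal A},\qquad P(s'\mid s,a)\le C_{\mathcal S}\,\mu(s'),\qquad \nu_0(s)\le C_{\mathcal S}\,\mu(s).
\]
We write $C=C_{\mathcal S}C_{\mathcal A}$. Note that $A\le C_{\mathcal A}\le C$.
\end{assumption}

The parameters $d,B,\gamma,A,C,\eps$ are known to the learner. An algorithm \emph{solves} an instance if it outputs an $\eps$-optimal policy with probability at least $2/3$. The policy is output as a program, and the bound on the running time also applies to evaluating it.

\subsection{Contributions}

\paragraph{An algorithm.} We solve every instance with
\[
(2dBH/\eps)^{O(\sqrt H\log(2CH))}
\]
samples and time (Theorem~\ref{thm:alg}). For fixed $\gamma$ this is quasi-polynomial in all remaining parameters. The algorithm needs no completeness assumption and no model of the density ratios.

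\paragraph{Statistical query lower bounds.} For every fixed $\gamma$, any SQ algorithm needs $\exp(d^{\Omega(1)})$ queries or tolerance $d^{-\Omega(\log C)}$, even for constant $\eps$ (Theorem~\ref{thm:sq}(a)). Since our algorithm is an SQ algorithm, the exponent $\log C$ is tight up to a constant depending on $\gamma$. Table~\ref{tab:gap} summarizes the resulting gap. These instances have $\sqrt C$ actions. A second construction gives a superpolynomial bound with two actions and polynomial $H$ and $C$ (Theorem~\ref{thm:sq}(b)).

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Samples & Status & Source\\
\hline
$d\cdot\mathrm{poly}(C,\log d)$ & sufficient, in time $\exp(\widetilde O(d))$ & \cite{XJ21}\\
$d^{\,c\log C}$ & too few for subexponential SQ algorithms & Theorem~\ref{thm:sq}(a)\\
$d^{\,c'\log C}$ & sufficient, in time $d^{O(\log C)}$ & Theorem~\ref{thm:alg}\\
\hline
\end{tabular}
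\caption{The gap for fixed $\gamma$, with $\eps=1/10$, $B=d$ and $C\le d^2$ above a large constant. In the second row, tolerance $\tau$ is read as $\tau^{-2}$ samples.}
\label{tab:gap}
\end{table}

\paragraph{Hardness for all algorithms.} If noisy $k$-XOR is hard, then no algorithm runs in time $F(A,C,\eps)\cdot d^c$, for any function $F$ and constant $c$ (Theorem~\ref{thm:xor}). This holds for every fixed rational discount factor. In particular, under that assumption the guarantee of BVFT cannot be attained in polynomial time.

\subsection{Further related work}

\paragraph{Offline learning under realizability.} Under weaker notions of coverage, realizability is insufficient for statistical reasons~\cite{WFK21,Zan21,FKSX22}; see the survey~\cite{JX25}. Those obstructions do not arise under Assumption~\ref{asm:cov}. Recent algorithmic work avoids completeness by reweighting the regressions with estimated occupancy ratios~\cite{vdLK26}, or assumes that the $Q$-function of every policy is linear~\cite{Zhe26}.

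\paragraph{Computational hardness in reinforcement learning.} Online learning with linear optimal value functions is computationally hard~\cite{KLLM22,LMK23}, and exploration can be cryptographically harder than prediction~\cite{GMR24}. In those results the difficulty lies in reaching informative states. In our setting the data already cover everything that any policy can reach.

\paragraph{Calibration and polynomial tests.} Amortila, Cao and Krishnamurthy~\cite{ACK24} showed that least squares amplifies a uniform misspecification by the density ratio. They gave a procedure that avoids this up to a constant factor, and asked about its computational cost. Value iteration needs a factor below $1/\gamma$. Our regression step is the boosting procedure for multicalibration~\cite{HKRR18}, with low-degree tests as in~\cite{GKSZ22}. A one-dimensional form of calibration was applied to Bellman targets in~\cite{vdLK25}. Error propagation in $L_p$ norms goes back to Munos~\cite{Mun07}. Verchand, Pensia, Haque and Kuditipudi~\cite{VPHK26} use high-degree polynomial tests to neutralize a bounded likelihood ratio in estimation with missing data, and Lemma~\ref{lem:cheb} uses a test of this kind.

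\paragraph{Planted problems.} Our SQ bounds follow the moment-matching approach of~\cite{FPV18,DKS17}, and Lemma~\ref{lem:hidden} is a variant of the bound in~\cite{FPV18} for planted constraint satisfaction. Noisy XOR has been used to prove hardness of improper learning~\cite{Dan16} and to build encryption~\cite{ABW10}. The new part of our lower bounds is the construction of MDPs that hide a planted assignment while satisfying both assumptions exactly.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $u_+=\max\{u,0\}$. For $v\in\{\pm1\}^L$ and $I\subseteq[L]$, let $\chi_I(v)=\prod_{i\in I}v_i$ and $\Sum(v)=\sum_i v_i$. For a function $f$ on the cube, $\widehat f(I)=\E[f\chi_I]$, and $\|f\|_p$ is taken under the uniform measure. The $k$th Chebyshev polynomial is $T_k$.

The lower bounds involve a hidden vector $z\in\{\pm1\}^n$. A \emph{literal} is a pair $(j,\sigma)\in[n]\times\{\pm1\}$ of an index and a sign, and its \emph{value} is $\sigma z_j$. A \emph{word} is a list of literals, and $v(x)$ is the list of values of the word $x$. If $x$ is uniform, then so is $v(x)$.

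\section{Background}

\subsection{The statistical baseline}
For a finite class $\mathcal F$ that contains a sufficiently good uniform approximation to $\Qs$, BVFT finds a near-optimal policy from $\mathrm{poly}(C,H,1/\eps)\cdot\widetilde O(\log|\mathcal F|)$ samples~\cite[Theorem 2]{XJ21}. Applied to a net of the linear class, it needs $d\cdot\mathrm{poly}(C,H,1/\eps,\log(dB))$ samples.

The rewards in~\cite{XJ21} are deterministic. All our hard instances have rewards in $\{\pm1\}$, and such rewards can be made deterministic. Append the previous reward $\varrho$ to the state and pay it one step late. The new optimal $Q$-function is $\varrho+\gamma\Qs(s,a)$. This adds one feature, doubles $C_{\mathcal S}$ and multiplies suboptimality by $\gamma$.

\subsection{Statistical queries}
\begin{definition}[SQ algorithm~\cite{Kea98}]
A query is a function $\psi(s,a,r,s')\in[-1,1]$. An oracle of tolerance $\tau$ answers with any number within $\tau$ of the mean of $\psi$ under the data distribution. An SQ algorithm accesses the data only through adaptively chosen queries, and must succeed against every such oracle.
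\end{definition}
A query of tolerance $\tau$ can be answered from $\widetilde O(\tau^{-2})$ samples.

\subsection{Noisy XOR}
Let $z$ be uniform on $\{\pm1\}^n$. A \emph{$k$-XOR sample with noise $\eta$} is a tuple $(j_1,\dots,j_k,y)$. The indices are independent and uniform on $[n]$, and $y=\xi\prod_i z_{j_i}$, where $\xi$ is an independent sign equal to $-1$ with probability $\eta$.

\begin{assumption}[Noisy XOR is hard]\label{asm:xor}
There is $\kappa>0$ such that the following holds for every sufficiently large $k$ and every constant $\eta\in(0,1/2)$. No randomized polynomial-time algorithm, given $n^{\kappa k}$ independent samples, outputs $z$ with probability at least $1/4$ for all large $n$.
\end{assumption}
This is a search form of the sparse LPN assumption~\cite{Fei02,Ale03}. The best known polynomial-time algorithms need about $n^{k/2}$ samples, and SQ lower bounds match this~\cite{FPV18}; see~\cite{BBTV24} for a survey of the evidence.

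\subsection{Polynomials on the cube}
\begin{fact}[{\cite[Theorems 9.21--9.23]{OD14}}]\label{fact:hyp}
Let $p$ be a nonzero polynomial of degree at most $k$ on the cube. Then
(i) $\|p\|_q\le(q-1)^{k/2}\|p\|_2$ for $q\ge2$;
(ii) $\|p\|_2\le e^k\|p\|_1$; and
(iii) $\Prob(|p|\ge u\|p\|_2)\le\exp(-\frac{k}{2e}u^{2/k})$ for $u\ge(2e)^{k/2}$.
\end{fact}

\section{Calibrated fitted \texorpdfstring{$Q$}{Q}-iteration}\label{sec:alg}

\subsection{Warm-up: The population setting}
Suppose the current iterate $Q$ satisfies $\|\cT Q-\Qs\|_\infty\le b$. The regression target $\cT Q$ is then a linear function plus a bounded perturbation. Its least-squares fit is within $b$ of $\Qs$ in $L_2(\mu)$. This only bounds the error of the next target by $\gamma\sqrt C\,b$, so the iteration may diverge.

Fix an even $p$. Suppose instead that we find a function $g$, not necessarily linear, whose residual $g-\cT Q$ is orthogonal in $L_2(\mu)$ to every polynomial of degree below $p$ in $(g,\phi)$. Let $\Delta=g-\Qs$. We do not know $\Delta$, but $\Delta^{p-1}$ is one of these polynomials. Hence
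\[
\|\Delta\|_{L_p(\mu)}^p=\E_\mu\bigl[\Delta^{p-1}(\cT Q-\Qs)\bigr]\le b\,\|\Delta\|_{L_p(\mu)}^{p-1},
\]
which gives $\|\Delta\|_{L_p(\mu)}\le b$. By coverage and H\"older's inequality,
\[
\|\cT g-\Qs\|_\infty\le\gamma\,C^{1/p}\,b .
\]
The iteration therefore contracts once $p$ is a large multiple of $H\log C$. Using a Chebyshev polynomial in place of the power improves $H$ to about $\sqrt H$.

\subsection{Main result}
\begin{definition}[Calibration]
Let $y=y(s,a,r,s')$ and $g=g(s,a)$ take values in $[-H,H]$. The \emph{tests} of $g$ are the monomials of degree at most $k$ in the $d+1$ variables $(g/H,\phi)$. We call $g$ \emph{$(k,\eta)$-calibrated for $y$} if $|\E[(y-g)\psi]|\le\eta$ for every test $\psi$.
\end{definition}

Set $\delta=1/(4H)$, and let $k$ be the least odd integer with $T_k(1+\delta)\ge3C/\delta$. Define
\[
b_t=H\Bigl(1-\frac1{2H}\Bigr)^t,\qquad b_{\min}=\frac{\eps}{6H},\qquad
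\eta=b_{\min}\Bigl(\frac{b_{\min}}{3(H+\sqrt d\,B)}\Bigr)^k,
\]
and let $t_*$ be the first $t$ with $b_t\le\eps/(3H)$.

\medskip
\noindent\textbf{Algorithm 1.} Set $Q_0=0$. For $t=0,\dots,t_*$:
\begin{enumerate}
\item Let $y=r+\gamma\max_{a'}Q_t(s',a')$ and $g=0$.
\item Estimate $\E[(y-g)\psi]$ to within $\eta/4$ for every test $\psi$ of $g$.
\item If some estimate exceeds $\eta/2$ in absolute value, let $\varsigma$ be its sign. Replace $g$ by $g+\varsigma\eta\psi/4$, clipped to $[-H,H]$, and return to step 2. Otherwise set $Q_{t+1}=g$.
\end{enumerate}
Output the greedy policy of $Q_{t_*+1}$.

\begin{theorem}[Upper bound]\label{thm:alg}
Let $\eps\in(0,1]$. Under Assumptions~\ref{asm:real} and~\ref{asm:cov}, Algorithm 1 outputs an $\eps$-optimal policy. Its number of statistical queries, its inverse tolerance and its number of arithmetic operations are at most
\[
(2dBH/\eps)^{O(k)},\qquad\text{where } k=O\bigl(\sqrt H\log(2CH)\bigr).
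\]
With this many samples and operations, it succeeds with probability at least $0.99$.
\end{theorem}

We prove the theorem in Appendix~\ref{app:alg}. Two remarks are in order. First, the iterates are not linear in $\phi$. They are short arithmetic programs in $\phi$, and it is essential that the tests depend on $g$ itself. Second, the running time is subexponential in the horizon. It improves on enumerating a net whenever $\sqrt H\log(2CH)$ is small compared with $d$.

\section{Computational lower bounds}\label{sec:lb}

\subsection{Warm-up: Hiding a linear function in the Bellman equation}
Let each state--action pair carry a word $x$ of $m$ literals, and let $\Qs$ be an affine function of $\Sum(v(x))$. This is linear in the signed indicator vector of $x$, with coefficients proportional to $z$. Ignoring constants, the Bellman equation reads
\[
\Sum(v)=\E[r\mid x]+\gamma\,\E[\Vs(s')\mid x].
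\]
We want both the reward and the transition to depend on $z$ only through parities of more than $k$ literals. The following lemma splits the left-hand side accordingly.

\begin{lemma}[A bounded surrogate]\label{lem:surrogate}
For $2\le k\le m$ there is $f:\{\pm1\}^m\to\R$ with $\|f\|_\infty\le e^2\sqrt{km}$ such that $\Sum-f$ has no Fourier coefficient of degree at most $k$.
\end{lemma}

The reward can supply $\Sum-f$. The next state must supply $f$, which does have linear terms, and the maximum over actions makes this possible. Suppose that the actions at $s'$ are the sign patterns in a coset of a linear code. If the coset contains the pattern that agrees with $z$, the best action scores $m$. For a random coset it scores at most $0.9m$ on average. When the dual code has large distance, the two cases differ only in high-degree parities. So $\Vs(s')$ can be moved by $\Omega(m)$ at no cost in low-degree information. For $k$ a small multiple of $m$, this is more than the range of $f/\gamma$. There are $2^{m/2}$ actions, so $k$ is of order $\log A$.

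\subsection{Statistical query lower bounds}
\begin{theorem}[SQ lower bounds]\label{thm:sq}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\gamma\in(0,1)$ there are $c,A_0,d_0>0$ such that the following holds for all $d\ge d_0$ and all powers of two $A\in[A_0,d]$. Any SQ algorithm that solves all instances with discount $\gamma$, $A$ actions, $C=A^2$, $B=d$ and $\eps=1/10$ makes at least $\exp(d^{c})$ queries or uses tolerance at most $d^{-c\log A}$.
\item[(b)] There is $c>0$ such that the following holds for all large $d$. Any SQ algorithm that solves all instances with two actions, $H\le d$, $C=d^2$, $B=d$ and $\eps=1/\log d$ makes at least $d^{c(\log d)^{1/4}}$ queries or uses tolerance at most $d^{-c(\log d)^{1/4}}$.
\end{enumerate}
\end{theorem}

We prove Lemma~\ref{lem:surrogate} and the theorem in Appendix~\ref{app:sq}. In both parts the state space, $\phi$, $\mu$ and $\nu_0$ do not depend on $z$ and may be given to the learner. Part (a) shows that an SQ algorithm with tolerance $d^{-o(\log A)}$ must, like BVFT, take time exponential in a power of $d$. In part (b), an optimal stopping problem replaces the maximum over many actions.

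\subsection{Hardness from noisy XOR}
\begin{theorem}[Hardness]\label{thm:xor}
Suppose that Assumption~\ref{asm:xor} holds, and fix a rational $\gamma\in(0,1)$. For every function $F$ and constant $c$, no randomized algorithm solves all instances with discount $\gamma$ and $B=d$ in time $F(A,C,\eps)\cdot d^c$.
\end{theorem}

In the hard instances, $A$, $C$ and $\eps$ are constants that depend only on $c$, $\gamma$ and $\kappa$. So $\widetilde O(d)$ samples suffice statistically.

The proof, in Appendix~\ref{app:xor}, needs a different construction. A reduction does not know $z$, so it cannot choose the next state according to a general function $f(v(x))$. What it can do is use XOR samples to encode each literal of $x$ separately. We let the maximum over actions compute a truncated count of rare events from these encodings. The rewards absorb the high-degree part of the truncation error. The low-degree part is very small, and we cancel it exactly with extra transitions.

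\section{Discussion}
We studied offline reinforcement learning under linear realizability and pushforward coverage, where polynomially many samples were known to suffice. We showed the following.
\begin{itemize}
\item No polynomial-time algorithm exists if noisy XOR is hard.
\item For every fixed discount factor, the worst-case SQ complexity is $d^{\Theta(\log C)}$, and a variant of fitted $Q$-iteration attains it.
\item With two actions, the SQ complexity is still superpolynomial.
\end{itemize}
The dependence on the horizon is not settled. The exponent in Theorem~\ref{thm:alg} grows like $\sqrt H$ up to logarithms, whereas Theorem~\ref{thm:sq}(b) gives only $(\log H)^{1/4}$. We do not know whether time quasi-polynomial in all parameters, including $H$, is possible. It would also be interesting to base the two-action bound on Assumption~\ref{asm:xor}.

\appendix

\section{Upper bound: Proof of Theorem~\ref{thm:alg}}\label{app:alg}

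The proof rests on two lemmas. All iterates take values in $[-H,H]$, and so do the targets $y$, because $1+\gamma H=H$.

\begin{lemma}[Calibration terminates]\label{lem:boost}
In each iteration, step 3 updates $g$ at most $16H^2/\eta^2$ times. The resulting $Q_{t+1}$ is $(k,\eta)$-calibrated for $y$.
\end{lemma}
\begin{proof}
Let $\bar y=\E[y\mid s,a]$. Tests are bounded by $1$, and at an update $\varsigma\,\E[(\bar y-g)\psi]\ge\eta/4$. Therefore
\[
\E\bigl(\bar y-g-\varsigma\eta\psi/4\bigr)^2\le\E(\bar y-g)^2-\eta^2/8+\eta^2/16.
\]
Clipping does not increase the distance to $\bar y\in[-H,H]$. The potential $\E(\bar y-g)^2$ starts at most $H^2$ and falls by at least $\eta^2/16$ per update. At termination every correlation is at most $3\eta/4$.
\end{proof}

\begin{lemma}[Calibration prevents amplification]\label{lem:cheb}
Let $b\in[b_{\min},H]$ and suppose that $\bar y=\E[y\mid s,a]$ satisfies $\|\bar y-\Qs\|_\infty\le b$. If $g$ is $(k,\eta)$-calibrated for $y$, then every state distribution $\nu\le C_{\mathcal S}\mu$ satisfies
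\[
\E_{s\sim\nu}\max_a|g(s,a)-\Qs(s,a)|\le(1+2\delta)b.
\]
\end{lemma}
\begin{proof}
Let $\Delta=g-\Qs$ and $w=T_k(\Delta/b)$. The function $\Delta/b$ is a linear form in $(g/H,\phi)$ whose coefficients have $\ell_1$ norm at most $\Lambda=(H+\sqrt dB)/b\ge1$. By the Chebyshev recurrence, the coefficients of $T_k$ have $\ell_1$ norm at most $3^k$. So $w$ is a combination of tests with total weight at most $(3\Lambda)^k$, and
\[
\E_\mu[w\,(g-\bar y)]\le(3\Lambda)^k\eta\le b.
\]
Write $g-\bar y=\Delta-\xi$ with $|\xi|\le b$. Where $|\Delta|\le b$, we have $|w|\le1$ and hence $w(\Delta-\xi)\ge-2b$. Where $|\Delta|>b$, the sign of $w$ is that of $\Delta$ because $k$ is odd. Since $T_k$ is increasing on $[1,\infty)$, at such points
\[
w(\Delta-\xi)\ge|w|\,(|\Delta|-b)\ge T_k(1+\delta)\,\bigl(|\Delta|-(1+\delta)b\bigr)_+ .
\]
Combining these bounds gives $\E_\mu(|\Delta|-(1+\delta)b)_+\le3b/T_k(1+\delta)\le\delta b/C$. Finally, $\nu(s)\le C\mu(s,a)$ for every $a$ by Assumption~\ref{asm:cov}, so
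\[
\E_\nu\max_a|\Delta|\le(1+\delta)b+\E_\nu\sum_a\bigl(|\Delta|-(1+\delta)b\bigr)_+\le(1+2\delta)b.\qedhere
\]
\end{proof}

\paragraph{Accuracy.} Since $b_{t+1}\ge b_t/2$, we have $b_t\in[b_{\min},H]$ for all $t\le t_*$. We claim that $\|\cT Q_t-\Qs\|_\infty\le b_t$ for these $t$. For $t=0$ the left-hand side is at most $\gamma H$. If the claim holds for $t$, apply Lemma~\ref{lem:cheb} with $\bar y=\cT Q_t$, $g=Q_{t+1}$ and $\nu=P(\cdot\mid s,a)$. This gives
\[
|\cT Q_{t+1}-\cT\Qs|(s,a)\le\gamma(1+2\delta)b_t=\Bigl(1-\frac1H\Bigr)\Bigl(1+\frac1{2H}\Bigr)b_t\le b_{t+1}.
\]

Let $\pi$ be the output, and let $\nu^\pi$ be its normalized discounted state occupancy. This is a mixture of $\nu_0$ and next-state distributions, so $\nu^\pi\le C_{\mathcal S}\mu$. The performance difference identity~\cite{KL02} and Lemma~\ref{lem:cheb} give
\[
J^\star-J(\pi)=H\,\E_{\nu^\pi}\bigl[\Vs(s)-\Qs(s,\pi(s))\bigr]\le2H\,\E_{\nu^\pi}\max_a|Q_{t_*+1}-\Qs|\le3Hb_{t_*}\le\eps.
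\]

\paragraph{Complexity.} The bound $T_k(1+\delta)\ge\frac12(1+\sqrt{2\delta})^k$ gives $k=O(\sqrt H\log(2CH))$. Also $A\le C\le T_k(5/4)\le2^k$. There are $O(H\log(2H/\eps))$ iterations. Each has at most $1+16H^2/\eta^2$ rounds, and each round makes at most $(d+2)^k$ queries $(y-g)\psi/(2H)$ of tolerance $\eta/(8H)$. Every iterate is stored as its list of updates and does not refer to earlier iterates. It can thus be evaluated in $O(kH^2/\eta^2)$ operations. Since $1/\eta=(2dBH/\eps)^{O(k)}$, the stated bounds follow. Answering each query from fresh samples and applying Hoeffding's inequality with a union bound gives the last claim. \qed

\section{Proofs of the statistical query lower bounds}\label{app:sq}

\subsection{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:surrogate}]
Let $p$ have degree at most $k$, and let $k'=k/(k-1)$. H\"older's inequality, interpolation between $L_1$ and $L_2$, and Fact~\ref{fact:hyp}(i)--(ii) give
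\[
|\E[\Sum\,p]|\le\|\Sum\|_k\|p\|_{k'}\le\sqrt{km}\,\|p\|_1^{1-2/k}\|p\|_2^{2/k}\le e^2\sqrt{km}\,\|p\|_1 .
\]
By the Hahn--Banach theorem, the functional $p\mapsto\E[\Sum\,p]$ extends to all of $L_1$ with norm at most $e^2\sqrt{km}$. Take $f$ to be the function that represents the extension.
\end{proof}

\paragraph{A code.} Let $m\ge34$ be even. A Hamming ball of radius $m/10$ has at most $2^{0.47m}$ points. By the Gilbert--Varshamov bound, there is a binary linear code of dimension $m/2$ and distance greater than $m/10$. Let $\cC\subseteq\{\pm1\}^m$ be its dual, written as a multiplicative group. Then $|\cC|=2^{m/2}$, the all-ones vector lies in $\cC$, and
\[
h(v):=2^{m/2}\,\mathbf 1\{v\in\cC\}-1
\]
has Fourier coefficients only in degrees greater than $m/10$.

\begin{definition}[Hidden family]
Let $\omega$ have a fixed finite distribution, and let $\mathbf j$ be uniform on $[n]^L$ and independent of $\omega$. A family of data distributions $(D_z)$ is \emph{$(k,L)$-hidden} if a sample from $D_z$ is a fixed function of $(\omega,\mathbf j)$ after reweighting by a density $F(\omega,z_{j_1},\dots,z_{j_L})\ge0$. We require that, for each $\omega$, the function $F(\omega,\cdot)-1$ has no Fourier coefficient of degree at most $k$. We write $D_0$ for the distribution without reweighting.
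\end{definition}

\begin{lemma}\label{lem:hidden}
Let $(D_z)$ be $(k,L)$-hidden with $L\ge6$ and $2^L(2L)^{k/2}\le n^{k/6}$. For a query $\psi$, put $X(z)=\E_{D_z}\psi-\E_{D_0}\psi$. Then, for uniform $z$,
\[
\Prob\bigl(|X(z)|\ge n^{-k/6}\bigr)\le n^{-k/3}.
\]
If also $n^{k/(3L)}\ge2e$, this probability is at most $\exp(-n^{k/(3L)})$.
\end{lemma}
\begin{proof}
Each $F(\omega,\cdot)$ is nonnegative with mean $1$, so its Fourier coefficients are bounded by $1$. Expanding $F$ and averaging over $\omega$ gives
\[
X(z)=\sum_{|I|>k}X_I(z),\qquad X_I(z)=\E_{\mathbf j}\Bigl[\psi_I(\mathbf j)\prod_{i\in I}z_{j_i}\Bigr],\qquad|\psi_I|\le1 .
\]
Write $X_I^2$ using two independent copies of $\mathbf j$ and average over $z$. The result is at most the probability that $2|I|$ independent indices can be matched into equal pairs. This probability is at most $(2|I|-1)!!\,n^{-|I|}\le(2L/n)^k$. Hence $\|X\|_2\le2^L(2L/n)^{k/2}\le n^{-k/3}$. The first claim is Chebyshev's inequality. The second is Fact~\ref{fact:hyp}(iii) with $u=n^{k/6}$, since $X$ has degree at most $L$.
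\end{proof}

We use the lemma as follows. Let $p$ be its bound on the probability, and consider an algorithm that makes at most $1/(2p)$ queries of tolerance at least $n^{-k/6}$. Fix its random bits and answer every query with its mean under $D_0$. The queries and the output policy then do not depend on $z$, and the answers are valid for at least half of all $z$. So the algorithm fails to solve some instance, provided that
\begin{equation}\label{eq:fixed}
\text{every fixed policy is $\eps$-optimal for only an $o(1)$ fraction of all $z$.}
\end{equation}
To verify~\eqref{eq:fixed}, we use the inequality
\begin{equation}\label{eq:gap}
J^\star-J(\pi)\ge\E_{s\sim\nu_0,\,a\sim\pi(s)}\bigl[\Vs(s)-\Qs(s,a)\bigr],
\end{equation}
which holds because the value of $\pi$ after its first step is at most $\Vs$.

\subsection{Many actions: Proof of Theorem~\ref{thm:sq}(a)}
Let $n=d-1$, $m=2\log_2A$ and $k=\lfloor\gamma^2m/22000\rfloor$. Choose $A_0$ so that $k\ge2$. Take $f$ from Lemma~\ref{lem:surrogate}. By the choice of $k$, we have $\|f\|_\infty\le\gamma m/20$.

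\paragraph{States and actions.} A state consists of indices $\mathbf j\in[n]^m$ and a coset $K$ of $\cC$. The $A$ actions are the elements $\sigma\in K$, in a fixed order. The pair $(s,a)$ is identified with the word $x=((j_i,\sigma_i))_{i\le m}$. Both $\mu$ and $\nu_0$ are uniform, so $x$ is uniform under $\mu$.

Let $U(s)$ be the maximum of $\Sum(v(x))$ over the actions at $s$. Call $s$ \emph{aligned} if $(z_{j_i})_{i\le m}\in K$, in which case $U(s)=m$. The mean $u_0$ of $U$ over a uniform state does not depend on $z$, and
\begin{equation}\label{eq:u0}
m/2\le u_0\le0.9m .
\end{equation}
Indeed, $U$ is distributed as $m-2\,\mathrm{dist}(v,\cC)$ for uniform $v$. The distance is at most $m/10$ with probability at most $2^{-0.03m}\le1/2$, which gives the upper bound. For the lower bound, take the codeword that agrees with $v$ on a fixed information set of $m/2$ coordinates. In expectation it agrees with $v$ on half of the others.

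\paragraph{Dynamics.} Put $\Gamma=m-u_0\ge m/10$, $\alpha=1/(2m)$ and
\[
\lambda(v)=\frac12+\frac{f(v)}{\gamma\Gamma}\in[0,1].
\]
At a word with values $v$, the reward is a sign with mean $\alpha(\Sum-f)(v)$. Independently, the next state is a uniform aligned state with probability $\lambda(v)$, and a uniform state otherwise. Thus $P(s'\mid s,a)\le A\mu(s')$, and Assumption~\ref{asm:cov} holds with $C=A^2$.

\paragraph{Realizability.} Define $\beta$ by $(1-\gamma)\beta=\gamma(u_0+\Gamma/2)$, and let $Q=\alpha(\Sum(v)+\beta)$. Then
\[
\cT Q=\alpha(\Sum-f)+\gamma\alpha(u_0+\lambda\Gamma+\beta)=\alpha(\Sum+\beta),
\]
so $Q=\Qs$. It is linear in $\phi=(1,\frac1m\sum_i\sigma_ie_{j_i})/\sqrt2$, with $\theta^\star=\sqrt2\,\alpha(\beta,mz)$. For large $d$, we have $\|\theta^\star\|_2\le H+\sqrt n\le d$.

\paragraph{The family is hidden.} Describe $s'$ by its indices and a uniform element of its coset, and let $v'$ be the values of the resulting word. Let $\omega$ consist of the signs of both words and the reward, all uniform. The density is
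\[
F=\bigl(1+r\alpha(\Sum-f)(v)\bigr)\bigl(1+\lambda(v)h(v')\bigr).
\]
The words $v$ and $v'$ occupy disjoint positions, so every term of $F-1$ has degree greater than $k$. The family is therefore $(k,2m)$-hidden. For fixed $\gamma$ we have $L=2m=O(k)$ and $L=O(\log d)$. So both conditions of Lemma~\ref{lem:hidden} hold for large $d$, and $k/(3L)$ is bounded below by a positive constant.

\paragraph{Fixed policies fail.} For a fixed policy, the mean of $\Sum(v)$ at its first action equals $\langle w,z\rangle$ for a vector $w$ with $|w_j|\le m/n$. This has mean zero and variance at most $m^2/n$. It is therefore below $m/4$ except with probability $16/n$. In that case~\eqref{eq:gap} and~\eqref{eq:u0} give $J^\star-J(\pi)\ge\alpha m/4=1/8$. This proves~\eqref{eq:fixed}, and the result follows from the second bound in Lemma~\ref{lem:hidden}. \qed

\subsection{Two actions: Proof of Theorem~\ref{thm:sq}(b)}
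Let $n=d-1$ and $m=2\lfloor\log_2d\rfloor-10$, and define $\gamma$ by $(1-\gamma)/\gamma=2^{-m/2}/20$. Then $H\le d$ and $\gamma\ge1/2$. Let $k$ be the largest odd integer with $3\cdot10^6k^4\le m$, so that $k=\Theta((\log d)^{1/4})$. Take $f$ from Lemma~\ref{lem:surrogate}.

\paragraph{Two stopping problems.} Let $\E_+$ and $\E_-$ denote expectation over $v$ uniform on $\cC$ and on $\{\pm1\}^m$, respectively. Let $W_\pm\in[0,m]$ be the unique solutions of
\begin{equation}\label{eq:stop}
W_\pm=\gamma\,\E_\pm\max\{\Sum(v),W_\pm\}.
\end{equation}
Equivalently, $2^{-m/2}W_\pm/20=\E_\pm(\Sum-W_\pm)_+$. The left side of this equation increases with $W_\pm$ and the right side decreases. Because $\cC$ contains the all-ones vector, $\E_+(\Sum-0.95m)_+\ge0.05m\,2^{-m/2}$, and so $W_+\ge0.95m$. By Hoeffding's inequality, $\E_-(\Sum-0.9m)_+\le0.1m\,e^{-0.405m}$, and so $W_-\le0.9m$ for large $m$. Put
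\[
\overline W=\frac{W_++W_-}2,\qquad b=\frac{W_+-W_-}{2(k+1)}\ge\frac m{40(k+1)} .
\]

Let $\chi$ be the product of all coordinates on $\{\pm1\}^{k+1}$, and let $\vartheta=\E[|\Sum|\chi]$ on this cube. Averaging over one coordinate shows that $\vartheta$ is the top Fourier coefficient of the majority function on $k$ bits. Hence $|\vartheta|=\binom{k-1}{(k-1)/2}2^{-(k-1)}\ge1/\sqrt{2k}$. The choice of $k$ now gives
\[
\|f\|_\infty\le e^2\sqrt{km}\le\frac{m}{80(k+1)\sqrt{2k}}\le\gamma b|\vartheta|.
\]

\paragraph{States and dynamics.} A \emph{search state} $(u,x)$ consists of a literal $u$ and a word $x$ of length $m$. Its actions are \emph{accept} and \emph{reject}. A \emph{choice state} is a word $y$ of length $k+1$, with actions $a\in\{\pm1\}$. Under $\mu$, each kind of state has probability $1/2$ and everything else is uniform. The initial distribution is uniform on choice states.

For a literal $u$, let $\Pi(u)$ be the law of $(u,x')$, where $x'$ has density $1+\mathbf 1\{v(u)=1\}\,h(v(x'))$ with respect to a uniform word. Under this law, $v(x')$ is uniform on $\cC$ if $u$ has value $+1$, and uniform on the cube otherwise. Put $\alpha=1/(4m)$ and $c_1=\gamma(\overline W+b\,\E|\Sum|)$, where the mean is over $\{\pm1\}^{k+1}$. Note that $c_1\in[0,m]$. Rewards are signs, independent of the next state given $(s,a)$.
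\begin{itemize}
\item After \emph{reject} at $(u,x)$, the reward has mean $0$ and $s'\sim\Pi(u)$.
\item After action $a$ at $y$, the reward has mean $0$. We pick a uniform literal of $y$, multiply its sign by $a$ to obtain $u$, and draw $s'\sim\Pi(u)$.
\item After \emph{accept} at $(u,x)$, the reward has mean $\alpha((\Sum-f)(v(x))-c_1)$. The next state is a choice state $y$ with density $1+f(v(x))\chi(v(y))/(\gamma b\vartheta)$ with respect to a uniform word.
\end{itemize}
Assumption~\ref{asm:cov} holds with $C_{\mathcal A}=2$ and $C_{\mathcal S}=4n2^{m/2}$, whose product is at most $d^2$.

\paragraph{Realizability.} Define
\[
Q((u,x),\mathrm{accept})=\alpha\Sum(v(x)),\quad Q((u,x),\mathrm{reject})=\alpha W_{v(u)},\quad Q(y,a)=\alpha\bigl(\overline W+ab\,\Sum(v(y))\bigr).
\]
By~\eqref{eq:stop}, $\gamma\,\E_{s'\sim\Pi(u)}\max_aQ(s',a)=\alpha W_{v(u)}$. This is the Bellman equation for \emph{reject}, and averaging it over the literals of $y$ gives the equation at choice states. For \emph{accept}, note that $\max_aQ(y,a)=\alpha(\overline W+b|\Sum(v(y))|)$. Its discounted mean is $\alpha(c_1+f(v(x)))$, and adding the mean reward gives $\alpha\Sum(v(x))$. So $Q=\Qs$.

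In all three cases $Q=\alpha(\overline W\iota+\langle w,z\rangle)$. Here $\iota\in\{0,1\}$ indicates that the action is not \emph{accept}, and $w$ is an explicit function of $(s,a)$ with $\|w\|_2\le m$. We take $\phi=(\iota,w/m)/\sqrt2$ and $\theta^\star=\sqrt2\,\alpha(\overline W,mz)$, which has norm at most $d$.

\paragraph{The family is hidden.} Use $m+1$ positions for the literals of $s$ and $m$ further positions for the fresh literals of $s'$. Let $\omega$ contain the kind of state, the action, all signs, the choice of the literal copied from $y$, and the reward. In $\omega$, the reward has mean $-\alpha c_1$ after \emph{accept} and mean $0$ otherwise. After \emph{accept}, the density is
\[
F=\Bigl(1+\frac{r\alpha(\Sum-f)(v(x))}{1-r\alpha c_1}\Bigr)\Bigl(1+\frac{f(v(x))\,\chi(v(y))}{\gamma b\vartheta}\Bigr).
\]
Otherwise it is $1+\mathbf 1\{v(u)=1\}h(v(x'))$. In each case every term of $F-1$ has degree greater than $k$, so the family is $(k,2m+1)$-hidden. The first condition of Lemma~\ref{lem:hidden} holds for large $d$, since $2^L\le d^4$, $L=O(\log d)$ and $k\to\infty$.

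\paragraph{Fixed policies fail.} By~\eqref{eq:gap}, $J^\star-J(\pi)\ge\alpha b\,(\E|\Sum|-Y(z))$, where $Y(z)=\E[a\,\Sum(v(y))]$ under $\nu_0$ and $\pi$. We have $\E|\Sum|\ge1$. As before, $Y$ is linear in $z$ with variance at most $(k+1)^2/n$. So for all but an $o(1)$ fraction of $z$, the suboptimality is at least $\alpha b/2\ge1/(320(k+1))$. This exceeds $1/\log d$ for large $d$. The result follows from the first bound in Lemma~\ref{lem:hidden}. \qed

\section{Hardness: Proof of Theorem~\ref{thm:xor}}\label{app:xor}

We build an instance whose transitions can be generated exactly from $k$-XOR samples. We then show that a good policy reveals $z$.

\subsection{Parameters and encodings}
Fix $k\ge3$ and set
\[
D=k^2,\qquad R=\lceil4/\gamma\rceil,\qquad W=RD,\qquad m=(k-1)W.
\]
Let $\ell$ be the least positive integer with $2^\ell\ge32m^2\ell/\gamma$, and let $L=m\ell$. For fixed $\gamma$, we have $\ell=O(\log k)$. Choose a rational noise rate $\eta\in(0,1/10]$ so small that, with $\rho=1-2\eta$,
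\begin{equation}\label{eq:eta}
\rho^D\ge1/2\qquad\text{and}\qquad DRL\eta\le\gamma L^{-D}/32 .
\end{equation}
None of these quantities depends on $n$. In this appendix a word is an $m\times\ell$ array of literals. A row is a \emph{hit} if all its values are $+1$, and $N(v)$ denotes the number of hits.

A \emph{constraint} is a list of indices $j_1,\dots,j_p$ together with a label $y\in\{\pm1\}$. Its \emph{status} is $y\prod_iz_{j_i}$. A \emph{completion} assigns signs with product $y$ to the indices, and the values of the resulting literals multiply to the status. So if the status is $+1$, some completion has all values $+1$. If the status is $-1$, every completion has a value $-1$, and in some completion only the first value is $-1$. Concatenating constraints and multiplying their labels multiplies their statuses.

An XOR sample is a constraint of length $k$ with expected status $\rho$. To \emph{encode} a literal $(j,\sigma)$, draw an XOR sample $(j,j_2,\dots,j_k,y)$ conditioned on its first index being $j$. Output the constraint with indices $j_2,\dots,j_k$ and label $\sigma y$. Its indices are uniform, and its status is $\sigma z_j\xi$ for an independent noise sign $\xi$. By rejection sampling, an encoding costs $n$ samples in expectation and needs no knowledge of $z$.

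\subsection{The instance}
\paragraph{States and actions.} Each action selects a word. As before, $U(s)$ is the largest value of $N$ among the words available at $s$. There are $D$ types of state.

A state of \emph{type $0$} consists of $Rm$ blocks, each made of $\ell$ constraints of length $k-1$. An action chooses an ordered list of $W$ distinct blocks and completes their constraints. Each chosen block gives a $(k-1)\times\ell$ array, with one constraint per column, and stacking these arrays gives a word. Call a block \emph{valid} if all its statuses are $+1$. The best completion of a block has $k-1$ hits if the block is valid, and $k-2$ hits otherwise. If $M$ blocks are valid, then
\begin{equation}\label{eq:U0}
U(s)=m-W+\min\{M,W\}.
\end{equation}

A state of \emph{type $p$}, for $1\le p<D$, consists of an $m\times\ell$ array of indices and one label. The label constrains the first $p(k-1)\le L$ entries in row order. An action assigns signs to all entries so as to complete this constraint. Then
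\begin{equation}\label{eq:Up}
U(s)=m-\tfrac12+\tfrac12\,\mathrm{status}.
\end{equation}

We repeat the actions of each type equally often, so that all states have the same constant number $A$ of actions. Under $\mu$, the type, indices, labels and action are uniform. The selected word is then uniform. Given the word, $(s,a)$ can be sampled without knowing $z$, by choosing the type and the rest of the state at random. The initial distribution $\nu_0$ is uniform on states of type $1$. Rewards and transitions will depend only on the word.

\paragraph{Transitions.} Let $x$ be a word with values $v$. Its \emph{main successor} is the state of type $0$ that contains $R$ blocks for each row of $x$. Each of these blocks consists of fresh encodings of the $\ell$ literals in that row. With $M$ the number of valid blocks in the main successor, define
\[
G(v)=\frac1R\,\E[\min\{M,W\}\mid v],\qquad\zeta=N-G .
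\]

\begin{lemma}\label{lem:small}
We have $\sum_{1\le|I|<D}|\widehat\zeta(I)|\le\gamma/16$.
\end{lemma}
\begin{proof}
If none of the $RL$ encodings is noisy, then $M=RN$, and $\min\{M,W\}/R=\min\{N,D\}$. In all cases $\min\{M,W\}/R\in[0,D]$. Hence $|\zeta|\le(N-D)_++DRL\eta$. For uniform $v$, the count $N$ is binomial with parameters $m$ and $2^{-\ell}$. Also $m2^{-\ell}\le\gamma/(32L)$ by the choice of $\ell$. Therefore
\[
\E(N-D)_+\le\E\binom N{D+1}\le(m2^{-\ell})^{D+1}\le\gamma L^{-D}/32 .
\]
With~\eqref{eq:eta}, this gives $|\widehat\zeta(I)|\le\|\zeta\|_1\le\gamma L^{-D}/16$ for every $I$. The sum has at most $L^D$ terms.
\end{proof}

The next state is drawn as follows.
\begin{itemize}
\item With probability $1/(\gamma R)\le1/4$, it is the main successor.
\item For each set $I$ of positions with $1\le|I|<D$, with probability $2|\widehat\zeta(I)|/(\gamma\rho^{|I|})$, it is a state of type $|I|$. Its constraint is the concatenation of encodings of the literals in positions $I$, with the label multiplied by the sign of $\widehat\zeta(I)$. Its other indices are uniform. By Lemma~\ref{lem:small} and~\eqref{eq:eta}, these probabilities sum to at most $1/4$.
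\item With the remaining probability, it is a uniform state of type $1$.
\end{itemize}
In the second case the expected status is $\mathrm{sign}(\widehat\zeta(I))\rho^{|I|}\chi_I(v)$, and in the third it is $0$. By~\eqref{eq:U0} and~\eqref{eq:Up}, $\gamma\,\E[U(s')\mid x]$ equals a constant plus $G(v)+\sum_{1\le|I|<D}\widehat\zeta(I)\chi_I(v)$. So there is a constant $c_0$ with
\begin{equation}\label{eq:balance}
N(v)=\gamma\,\E[U(s')\mid x]+c_0+g(v),\qquad g=\sum_{|I|\ge D}\widehat\zeta(I)\chi_I .
\end{equation}

Given its type, the next state has uniform indices, and it has at most $RL$ labels. Thus Assumption~\ref{asm:cov} holds with the constants $C_{\mathcal S}=D2^{RL}$ and $C_{\mathcal A}=A$.

\paragraph{Rewards.} Every integer $|I|\ge k^2$ can be written as $ik+i'(k-1)$ with integers $i,i'\ge0$. Fix one such representation for each $I$, and put $\rho_I=\rho^{i+i'}$. Let
\[
\alpha=\Bigl(1+\sum_{|I|\ge D}|\widehat\zeta(I)|/\rho_I\Bigr)^{-1}.
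\]
The reward is a sign with mean $\alpha g(v)$, independent of the next state given $x$.

\paragraph{Realizability.} Let $\beta=-c_0/(1-\gamma)$. By~\eqref{eq:balance}, the function $\alpha(N(v)+\beta)$ satisfies the Bellman equation, so it equals $\Qs$.

To express it linearly, let $\tilde z=(1,z)$, and associate with a literal $(j,\sigma)$ the vector $(e_0+\sigma e_j)/2\in\R^{n+1}$. The inner product of this vector with $\tilde z$ is $1$ if the literal has value $+1$, and $0$ otherwise. Let $\phi(x)$ be the average, over the rows of $x$, of the tensor product of the $\ell$ vectors in the row. Then $d=(n+1)^\ell$ and $\|\phi\|_2\le1$. Moreover, $\langle\phi,\tilde z^{\otimes\ell}\rangle=N/m$ and $\langle\phi,e_0^{\otimes\ell}\rangle=2^{-\ell}$. Assumption~\ref{asm:real} therefore holds with
\[
\theta^\star=\alpha m\,\tilde z^{\otimes\ell}+\alpha\beta2^\ell e_0^{\otimes\ell}.
\]
This vector has norm $O(\sqrt d)$, which is at most $d$ for large $n$.

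\subsection{The reduction}
Suppose that an algorithm solves all instances in time $F(A,C,\eps)d^c$, where $c\ge1$. Since $\ell=O(\log k)$, we can take $k$ so large that Assumption~\ref{asm:xor} applies and $c\ell+3\le\kappa k$. Set $\eps=\alpha/(100k)$. All probabilities in the construction are rational constants. The reduction guesses $z_1$ at random and stops the learner at its time bound. We analyze the case in which the guess is correct.

\paragraph{Simulating the data.} We first generate a pair $(x,r)$. With probability $\alpha|\widehat\zeta(I)|/\rho_I$, choose the set $I$, for each $I$ with $|I|\ge D$. Concatenate $i$ XOR samples and $i'$ encodings of the literal $(1,z_1)$, which has value $+1$. The result is a constraint with $|I|$ uniform indices, a label $y$, and a status of mean $\rho_I$ that is independent of the indices. Place these indices in positions $I$ of $x$, and draw the other indices and all signs $\sigma$ uniformly. Set
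\[
r=\mathrm{sign}(\widehat\zeta(I))\cdot y\prod_{i\in I}\sigma_i=\mathrm{sign}(\widehat\zeta(I))\cdot\mathrm{status}\cdot\chi_I(v(x)).
\]
With the remaining probability, draw $x$ and $r$ uniformly. In every case $x$ is uniform, and averaging over the cases gives $\E[r\mid x]=\alpha g(v(x))$.

Now draw $(s,a)$ given $x$, and draw $s'$ using fresh encodings. The tuple $(s,a,r,s')$ has exactly the data distribution of the instance. It costs $O(n)$ XOR samples in expectation.

\paragraph{Recovering $z$.} With probability at least $2/3$, the learner outputs an $\eps$-optimal policy $\pi$. The difference $U-N$ is a nonnegative integer. So by~\eqref{eq:gap}, $\pi$ selects a suboptimal word at $s\sim\nu_0$ with probability at most $1/(100k)$. The last row of a state of type $1$ is unconstrained, so it is a hit in every optimal word. In particular, the last literal $(j,\sigma)$ of an optimal word has $\sigma=z_j$.

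For each $j\in[n]$, draw $s\sim\nu_0$ conditioned on its last index being $j$. Let $z'_j$ be the sign that $\pi$ assigns to that entry. The expected fraction of errors in $z'$ is at most $1/(100k)$. By Markov's inequality, the fraction is at most $1/(10k)$ with probability at least $0.9$.

In that event, a fresh XOR sample with first index $j$ satisfies $y\prod_{i\ge2}z'_{j_i}=z_j$ with probability at least $1-\eta-1/10\ge0.8$. A majority vote over $O(\log n)$ such samples for each $j$ recovers $z$ with probability $1-o(1)$.

The reduction runs in polynomial time. It uses $O(n^{c\ell+1}+n^2\log n)$ samples in expectation, and hence at most $n^{c\ell+3}\le n^{\kappa k}$ samples with probability $1-o(1)$. It outputs $z$ with probability at least $\frac12\cdot\frac23\cdot0.9-o(1)>\frac14$. This contradicts Assumption~\ref{asm:xor}. \qed

\end{document}
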